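\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}
\numberwithin{equation}{section}
\def\R{\mathrm{Re}\,}
\def\I{\mathrm{Im}\,}
\title{Small gaps between zeros of the Riemann zeta function, zeros of its
derivative, and the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume the Riemann hypothesis, and let $\Delta$ be the lower limit of the
normalized gaps between zeros of $\zeta(s)$. We prove an inequality relating
$\Delta$ to the variance of the M\"obius function in short intervals, with no
restriction on the length of the sums involved. It shows that either
$\Delta<1/2$, or the M\"obius function has better than square-root
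cancellation on average in intervals of length up to $x^{1/3}$. It also shows
that the conjectured variance forces $\Delta=0$ and
$\liminf(\beta'-1/2)\log\gamma'=0$, where $\beta'+i\gamma'$ runs over the zeros
of $\zeta'(s)$. We then prove a density form of Soundararajan's conjecture: if
$\Delta>0$, the proportion of zeros of $\zeta'(s)$ within $\varepsilon/\log T$
of the critical line is at most $\exp(-e^{c/\sqrt\varepsilon})$. This double
exponential is attained in the random matrix model of the Alternative
Hypothesis.
\end{abstract}

\section{Introduction}

We assume the Riemann hypothesis (RH) throughout. A proof of RH has recently
been announced, see \cite{Liu}; we use nothing from it and keep RH as a
hypothesis. Let $\gamma_1\leqslant\gamma_2\leqslant\cdots$ be the positive
ordinates of the zeros of $\zeta(s)$, repeated according to multiplicity, and
put
$$
\Delta=\liminf_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi},
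\qquad L=\log T.
$$
Thus $0\leqslant\Delta\leqslant1$. By a theorem of A. Speiser \cite{Sp}, every
nonreal zero $\rho'=\beta'+i\gamma'$ of $\zeta'(s)$ has $\beta'\geqslant1/2$.
Both of the following statements are expected to be true:

(i) $\liminf(\beta'-1/2)\log\gamma'=0$;

(ii) $\Delta=0$.

K. Soundararajan \cite{So} conjectured that they are equivalent. One direction
is due to Y. Zhang \cite{Zh}, the case of multiple zeros being trivial.

\begin{thrma} Assume RH. Then {\rm (ii)} implies {\rm (i)}. \end{thrma}

H. Ki \cite{Ki} characterized the failure of (i) by a bound for
$\zeta'/\zeta$ near the critical line. His work leaves two questions. What
arithmetic information would prove (i) and (ii)? How much of the converse of
Theorem A can be proved? We obtain results on both. We do not prove (i), (ii)
or Soundararajan's conjecture itself.

The best bound for $\Delta$ is due to A. Bondarenko and W. Heap \cite{BH}.

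\begin{thrmb} Assume RH. Then $\Delta\leqslant1/2$. \end{thrmb}

The obstacle at $1/2$ is the Alternative Hypothesis, according to which the
normalized gaps lie near multiples of $1/2$; see \cite{LR}. We reduce the
problem of passing it to a lower bound for the variance of the M\"obius
function. Let $M(x)=\sum_{n\leqslant x}\mu(n)$, and for $\beta\geqslant0$ set
$$
V(\beta,T)=\frac{\pi^2T}{6L}\int_1^{T^\beta}
\left(M(x)-M(xe^{-1/T})\right)^2\frac{dx}{x^2}.
$$
The sum being squared has about $x/T$ terms. It is elementary that
\begin{equation}\label{gc}
V(\beta,T)\to\beta\qquad(T\to\infty)
\end{equation}
for $\beta\leqslant1$. I. J. Good and R. F. Churchhouse \cite{GC} conjectured
that sums of $H$ consecutive values of $\mu(n)$ have variance $6H/\pi^2$. This
predicts \eqref{gc} for every $\beta$.

\begin{thrm} Assume RH. Fix $0<\delta<\Delta$ and any $B>0$. Then, as
$T\to\infty$,
$$
\int_0^B\sin\big(\pi\delta(2\beta+1)\big)\,dV(\beta,T)\geqslant-o\big(V(B,T)\big).
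$$
\end{thrm}

The proof uses the idea of \cite{BH} of testing a quotient of shifted zeta
functions against a M\"obius resonator. The new point is that the resonator may
have arbitrary length. All the off-diagonal terms then combine into $V$.

\begin{co} Assume RH. If \eqref{gc} holds for all $\beta<B$ along some sequence
of $T$, then
$$
\Delta\leqslant\frac1{1+B}.
$$
In particular, if \eqref{gc} holds for all $\beta$, then {\rm (i)} and
{\rm (ii)} are true.
\end{co}

The case $B=1$ is Theorem B. To go below $1/2$, neither an asymptotic formula
nor an upper bound for $V$ is needed.

\begin{co} Assume RH. Then either $\Delta<1/2$, or for every $1<B<3/2$ we have
\begin{equation}\label{collapse}
\int_T^{T^B}\left(M(x)-M(xe^{-1/T})\right)^2\frac{dx}{x^2}
=o\left(\frac{\log T}{T}\right).
\end{equation}
\end{co}

The expected size of this integral is $6(B-1)L/(\pi^2T)$. Thus any fixed
positive fraction of it, for one $B$ and one sequence of $T$, gives
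$\Delta<1/2$. We have not been able to prove such a lower bound. Any power
saving in the binary Chowla conjecture would suffice.

\begin{co} Assume RH and let $0<c\leqslant1/2$. If
$\sum_{n\leqslant x}\mu(n)\mu(n+k)\ll x^{1-c}$ uniformly for
$1\leqslant k\leqslant x^c$, then $\Delta\leqslant(1-c)/(2-c)$.
\end{co}

We turn to the converse of Theorem A. Counting with multiplicity, put
\begin{align*}
N'(T,\varepsilon)&=\#\{\rho':T<\gamma'\leqslant2T,\
(\beta'-1/2)L\leqslant\varepsilon\},\\
N_\delta(T)&=\#\{n:T/2<\gamma_n\leqslant3T,\
\gamma_{n+1}-\gamma_n<2\pi\delta/L\},
\end{align*}
and let $m'(\varepsilon)=\liminf_{T\to\infty}2\pi N'(T,\varepsilon)/(TL)$. Part
(a) below is due to M. Z. Garaev and C. Y. Y{\i}ld{\i}r{\i}m \cite{GY}, and part
(b) to M. Radziwi\l\l\ \cite{Ra}.

\begin{thrmc} Assume RH.

{\rm (a)} If $\liminf(\beta'-1/2)\log\gamma'(\log\log\gamma')^2=0$, then
$\Delta=0$.

{\rm (b)} If $m'(\varepsilon)\gg\varepsilon^A$ for some $A$ as
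$\varepsilon\to0$, then $N_\delta(T)\gg_\delta TL$ for every $\delta>0$.
\end{thrmc}

D. W. Farmer and H. Ki \cite{FK} obtained small gaps, though not in positive
proportion, from the hypothesis
$m'(\varepsilon)\gg\exp(-\varepsilon^{-1/2+c})$. Radziwi\l\l\ asked whether the
exponent $1/2$ here can be increased. We show that a whole further exponential
is allowed. From now on we write
$$
K=\pi\sqrt{2/\varepsilon}.
$$

\begin{thrm} Assume RH. Let $0<\delta\leqslant1$ and $0<\eta<1$. There are
$\varepsilon_0>0$ and $T_0$, depending only on $\delta$ and $\eta$, such that
for all $0<\varepsilon\leqslant\varepsilon_0$ and $T\geqslant T_0$,
$$
N'(T,\varepsilon)\leqslant e^{\delta K}N_\delta(T)
+TL\exp\left(-e^{(1-\eta)\delta K}\right).
$$
\end{thrm}

Being uniform in $\varepsilon$, this strengthens both parts of Theorem C.

\begin{co} Assume RH.

{\rm (a)} We have
$\liminf(\beta'-1/2)\log\gamma'(\log\log\gamma')^2\geqslant2\pi^2\Delta^2$.

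{\rm (b)} If $m'(\varepsilon)\geqslant\exp(-\exp(o(\varepsilon^{-1/2})))$ along
some sequence $\varepsilon\to0$, then $N_\delta(T)\gg_\delta TL$ for every
$\delta>0$.
\end{co}

Finally, we test Theorem 2 on the model of the Alternative Hypothesis given by
T. Tao \cite{Ta}. Choose an $N$-element set $\{z_1,\dots,z_N\}$ of $2N$-th roots
of unity with probability proportional to $\prod_{j<k}|z_j-z_k|^2$, and let
$P_N(z)=\prod(z-z_j)$. All normalized gaps are at least $1/2$. J. C. Lagarias
and B. Rodgers \cite{LR} showed that the limiting point process has all the
band-limited correlations known for the zeros of $\zeta(s)$.

\begin{thrm} Let $\eta>0$. For all sufficiently small $\varepsilon>0$,
$$
\liminf_{N\to\infty}\frac1N\,\mathbb E\,
\#\{w:P_N'(w)=0,\ N(1-|w|)\leqslant\varepsilon\}
\geqslant\exp\left(-e^{(1+\eta)K}\right).
$$
\end{thrm}

So the analogue of Soundararajan's conjecture is false in this model, as is the
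analogue of Corollary 4(b) with $O$ in place of $o$. For $\delta=1/2$, the
constants in the top exponents of Theorems 2 and 3 differ by a factor $2$.

\section{Proof of Theorem 1 and Corollaries 1, 2, 3}

Write $\xi(s)=g(s)\zeta(s)$, where $g(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$.
Let $\Xi(t)=\xi(1/2+it)$ and $s=\sigma+it$. We use the following consequences
of RH \cite[\S\S14.2, 14.25]{Ti}: $M(x)\ll x^{1/2+\epsilon}$, and both
$1/\zeta(s)$ and $(s-1)\zeta(s)/s$ are $\ll(2+|t|)^\epsilon$ for
$\sigma\geqslant1/2+\epsilon$.

Fix $0<\eta<1/2$ with $(1+2\eta)\delta<\Delta$. Then fix $\epsilon>0$
sufficiently small in terms of $\eta$ and $B$. Set
$$
X=T^B,\quad Y=\log X,\quad h=\frac{2\pi\delta}L,\quad U=T^{1+\eta},\quad
\Omega(s)=\exp\left(\frac{(s-1/2)^2}{U^2}\right).
$$
Let $f(y)=e^{-y/2}\left(M(e^y)-M(e^{y-1/T})\right)$, so that
$f(y)\ll e^{\epsilon y}$. Define
$$
F(s)=\int_0^Yf(y)e^{-(s-1/2)y}dy,\qquad
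F^+(s)=\int_Y^\infty f(y)e^{-(s-1/2)y}dy.
$$
The function $F$ is entire. For $\sigma>1/2$ we have
\begin{equation}\label{lap}
F(s)+F^+(s)=\frac{k(s)}{\zeta(s)},\qquad k(s)=\int_0^{1/T}e^{-su}du,
\end{equation}
by termwise integration for $\sigma>1$ and analytic continuation. For bounded
$\sigma$ we have $k(s)\ll(T+|t|)^{-1}$ and $k'(s)\ll T^{-2}$.

\begin{prop} Let $c=1/2+2\epsilon$. Then
\begin{equation}\label{Fb}
F(s)\ll X^{c-\sigma}(T+|t|)^{2\epsilon-1}
\qquad(-1\leqslant\sigma\leqslant1/2+\epsilon),
\end{equation}
and $F^+(1)\ll X^{c-1}T^{2\epsilon-1}$.
\end{prop}

\begin{proof}[Proof of Proposition 2.1] By \eqref{lap} and Parseval's formula,
the integral
$$
\frac1{2\pi i}\int_{(c)}\frac{k(w)}{\zeta(w)}\frac{X^{w-s}}{w-s}\,dw
$$
equals $F(s)$ if $\sigma<c$, and $-F^+(s)$ if $\sigma>c$. For
$|\sigma-c|\geqslant\epsilon$ it is
$$
\ll X^{c-\sigma}\int_{-\infty}^\infty
\frac{(2+|v|)^\epsilon\,dv}{(T+|v|)(1+|v-t|)}
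\ll X^{c-\sigma}(T+|t|)^{2\epsilon-1}.
$$
This gives both bounds.
\end{proof}

We evaluate in two ways the integral
$$
I=\frac1{2\pi i}\int_{(1/2+\epsilon)}r(s)F(s)F(1-s)\Omega(s)\,ds,
\qquad r(s)=\frac{\xi(s)}{\xi(s-ih)}.
$$

\begin{prop} We have $\I I\geqslant-o(1/T)$. \end{prop}

\begin{proof}[Proof of Proposition 2.2] The integrand is conjugated when $s$ is
replaced by $1-\bar s$. Hence the same integral over $\sigma=1/2-\epsilon$
equals $\bar I$. We join the two lines by horizontal segments at heights
$\pm T^{1+2\eta}+O(1)$ on which $1/\zeta(s-ih)\ll T^{O(1)}$; see
\cite[Theorem 9.7]{Ti}. These segments and the tails of the two lines
contribute $o(1/T)$ by the decay of $\Omega$.

The poles inside the rectangle are among the points $\rho+ih$. A simple zero
$\rho=1/2+i\gamma$ gives the residue
$$
i\,\frac{\Xi(\gamma+h)}{\Xi'(\gamma)}\,|F(\rho+ih)|^2\,\Omega(\rho+ih).
$$
Since $(1+2\eta)\delta<\Delta$, for large $T$ none of the intervals
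$(\gamma,\gamma+h]$ in question contains an ordinate. Thus
$\Xi(\gamma+h)/\Xi'(\gamma)>0$, and the residue is $i$ times a nonnegative
number.

Since $\Delta>0$, there are only finitely many multiple zeros. Integrating
over small fixed circles and using \eqref{Fb}, we see that their residues are
$\ll X^{6\epsilon}T^{4\epsilon-2}=o(1/T)$. As $I-\bar I=2i\,\I I$, the
proposition follows.
\end{proof}

\begin{prop} We have
$$
I=\int_0^Yf(y)^2e^{ih(y+L/2)}dy+\big(O(\eta)+o(1)\big)\int_0^Yf(y)^2dy+o(1/T),
$$
where the constant in $O(\eta)$ is absolute.
\end{prop}

\begin{proof}[Proof of Proposition 2.3] Let $G(s)=g(s)/g(s-ih)$, so that
$r(s)=G(s)\zeta(s)/\zeta(s-ih)$. In $\sigma\geqslant1/2$ the only pole of $G$ is
at $1+ih$, with residue $O(1)$. By Stirling's formula, $G$ is bounded in this
half-plane away from $s=1$. Applying \eqref{lap} at $s$ and at $s-ih$, we get
\begin{equation}\label{key}
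r(s)F(s)=G(s)F(s-ih)+D(s)+E(s)\qquad(\sigma>1/2),
\end{equation}
where
$$
D(s)=G(s)F^+(s-ih)-r(s)F^+(s),\qquad
E(s)=G(s)\frac{k(s)-k(s-ih)}{\zeta(s-ih)}.
$$

On $\sigma=1/2+\epsilon$ we have $E(s)\ll T^{-2}(2+|t|)^\epsilon$. By
\eqref{Fb}, the contribution of $E$ to $I$ is
$\ll X^{3\epsilon}U^{1+3\epsilon}T^{-3}=o(1/T)$.

For $D$ we move the line of integration to $\sigma=U$. By RH, $r$ is
holomorphic in $\sigma>1/2$, so we cross only the pole at $1+ih$. By
Proposition 2.1 its residue is
$$
\ll|F^+(1)F(-ih)|\ll X^{4\epsilon}T^{4\epsilon-2}=o(1/T).
$$
On $\sigma=U$ the functions $G$ and $r$ are bounded, and
$\Omega(s)\ll e^{-t^2/U^2}$. The bound $f(y)\ll e^{\epsilon y}$ gives there
$$
F^+(s)\ll X^{\epsilon+1/2-U}U^{-1},\qquad F(1-s)\ll X^{\epsilon+U-1/2}U^{-1}.
$$
So the new integral is $\ll X^{2\epsilon}/U=o(1/T)$.

For the first term of \eqref{key} we move to $\sigma=1/2$. We obtain
$$
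I=\frac1{2\pi}\int_{-\infty}^\infty(G\Omega)(\tfrac12+it)\,
F(\tfrac12+it-ih)\overline{F(\tfrac12+it)}\,dt+o(1/T).
$$
Stirling's formula gives
$G(1/2+it)=\exp\left(\frac{ih}2\log(2+|t|)+O(h)\right)$. Hence
$$
(G\Omega)(\tfrac12+it)=e^{ihL/2}+O(\eta)+o(1)
\qquad(T^{1-\eta}\leqslant|t|\leqslant T^{1+\eta/2}).
$$
By \eqref{Fb}, the integral of $|F(1/2+it-ih)F(1/2+it)|$ over the remaining $t$
is $o(1/T)$. We replace $G\Omega$ by $e^{ihL/2}$, estimate the error by Cauchy's
inequality, and apply Parseval's formula. This proves Proposition 2.3.
\end{proof}

\begin{proof}[Proof of Theorem 1] Put $y=\beta L$. Then
$$
h(y+L/2)=\pi\delta(2\beta+1),\qquad dV(\beta,T)=\frac{\pi^2T}{6L}f(y)^2dy.
$$
By Propositions 2.2 and 2.3, the integral in Theorem 1 is at least
$$
-\big(O(\eta)+o(1)\big)V(B,T)-o(1).
$$
By \eqref{gc} for $\beta\leqslant1$, which is checked below, we have
$V(B,T)\gg1$. Since $\eta$ is arbitrarily small, Theorem 1 follows.
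\end{proof}

Opening the square in the definition of $V$, we find, with $X=T^\beta$,
\begin{equation}\label{open}
\frac{6L}{\pi^2T}V(\beta,T)=\sum_n\mu(n)^2w_0(n)
+2\sum_{k\geqslant1}\sum_n\mu(n)\mu(n+k)w_k(n),
\end{equation}
where
$$
w_k(n)=\max\left(0,\ \frac1{n+k}-\frac1{\min(X,ne^{1/T})}\right).
$$
The first sum is asymptotic to $6\beta L/(\pi^2T)$. The second vanishes when
$X\leqslant T$. This proves \eqref{gc} for $\beta\leqslant1$. We also record
that
\begin{equation}\label{sin}
\int_0^b\sin\big(\pi\delta(2\beta+1)\big)\,d\beta
=\frac{\sin(\pi\delta b)\sin(\pi\delta(b+1))}{\pi\delta}.
\end{equation}

\begin{proof}[Proof of Corollary 1] Suppose that $1/(1+B)<\delta<\Delta$.
Choose $b$ with $1/\delta-1<b<\min(B,1/\delta)$. Then \eqref{sin} is negative.
Along the given sequence, $dV$ converges weakly to Lebesgue measure on
$[0,b]$. This contradicts Theorem 1. The last assertion follows on letting
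$B\to\infty$ and using Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary 2] By Corollary 1 with $B=1$, we may suppose
that $\Delta=1/2$. Fix $1<B<3/2$. At $\delta=1/2$ the weight in Theorem 1 is
$\cos\pi\beta$, which is negative on $[1,B]$. So there is
$\kappa=\kappa(B)>0$ such that the weight is at most $-\kappa$ on $[1,B]$ for
all $\delta<1/2$ close enough to $1/2$. Theorem 1 and \eqref{sin} give
$$
\kappa\big(V(B,T)-V(1,T)\big)
\leqslant\frac{\sin(\pi\delta)\sin(2\pi\delta)}{\pi\delta}+o\big(V(B,T)\big).
$$
In particular $V(B,T)$ is bounded. We let $T\to\infty$ and then
$\delta\to1/2$. We get $V(B,T)-V(1,T)\to0$, which is \eqref{collapse}.
\end{proof}

\begin{proof}[Proof of Corollary 3] Let $\beta<1/(1-c)$. In the second sum of
\eqref{open}, consider a range $Z<n\leqslant2Z$ with $Z\leqslant X$. Only
$k\ll Z/T$ occur, and $Z/T=o(Z^c)$. On this range $w_k$ is $O(1/(ZT))$ and has
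a bounded number of monotone pieces. By partial summation the range
contributes $O(Z^{1-c}T^{-2})$. The total is $O(X^{1-c}T^{-2})=o(1/T)$. Thus
\eqref{gc} holds for $\beta<1/(1-c)$, and Corollary 1 applies.
\end{proof}

\section{Proof of Theorem 2 and Corollary 4}

Ki \cite[Theorem 4]{Ki} showed that, when the gaps are bounded below, zeros of
$\zeta'(s)$ near the critical line come from large values of
$\sum_m1/(\gamma_n-\gamma_m)$. We show that such a value needs the cooperation
of exponentially many zeros. As in \cite{Ra}, the frequency of this event is
estimated through Selberg's formula and moments of a sum over primes.

We rescale by writing $s=1/2+2\pi z/L$, and $x=\gamma L/2\pi$ for each ordinate
$\gamma$, positive or negative. Put
$$
H(z)=\frac{2\pi}L\frac{\xi'}{\xi}(s)=\sum_x\frac1{z-ix},
$$
where $x$ and $-x$ are taken together. A zero counted by $N'(T,\varepsilon)$
corresponds to a point $z'=a+ib$ with $0\leqslant a\leqslant\varepsilon/2\pi$.
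We call these points \emph{critical}. Unless $z'$ comes from a multiple zero of
$\zeta(s)$, we have
\begin{equation}\label{crit}
H(z')=\frac{2\pi}L\frac{g'}g(\rho')=\pi+O(1/L).
\end{equation}
Taking real parts, we see that in this case $a>0$ and
\begin{equation}\label{real}
\sum_x\frac a{|z'-ix|^2}=\pi+O(1/L).
\end{equation}

The next proposition is essentially due to Soundararajan \cite{So}.

\begin{prop} Let $\varepsilon\leqslant1/4$ and let $T$ be large. If an interval
$J$ contains $n_J$ of the points $x$, counted with multiplicity, then at most
$n_J+1$ critical points have $b\in J$.
\end{prop}

\begin{proof}[Proof of Proposition 3.1] A zero of multiplicity $m$ gives $m-1$
critical points with $a=0$. If $a>0$, then \eqref{real} gives
$a^2/|z'-ix|^2\leqslant4a<1/4$ for every $x$. Thus $z'-ix$ makes an angle less
than $\pi/6$ with the imaginary axis. In particular $b\neq x$.

It remains to show that two such points $z_1,z_2$, possibly coincident, cannot
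have their ordinates in the same gap. If they did, each product
$(z_1-ix)(z_2-ix)$ would make an angle less than $\pi/3$ with the negative real
axis. Since the gap has length $O(L)$, we would have
$$
\left|\sum_x\frac1{(z_1-ix)(z_2-ix)}\right|\gg L^{-2}.
$$
Up to sign, this sum is the divided difference of $H$ at $z_1,z_2$. By
\eqref{crit} it equals the divided difference in $z$ of $(2\pi/L)g'/g$, which
is $O(1/T)$. This is a contradiction.
\end{proof}

Set
$$
R=\min\left(L,\ e^{(1-\eta/2)\delta K}\right).
$$
By the choice of $\varepsilon_0$ and $T_0$, we may suppose that $R$ is large. We
cover $(TL/2\pi,TL/\pi]$ by consecutive intervals $J$ of length $R$. Let $b_J$
be the centre of $J$, and put $t_J=2\pi b_J/L$ and $w_J=R+ib_J$.

\begin{prop} There is a set $\mathcal E$ of intervals $J$, empty if $R=L$, such
that $H(w_J)\ll1$ for $J\notin\mathcal E$, and
$$
\sum_{J\in\mathcal E}\big(1+R|H(w_J)|\big)\ll TLe^{-R}.
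$$
The implied constants are absolute.
\end{prop}

\begin{proof}[Proof of Proposition 3.2] Let $Z=T^{1/R}$,
$\sigma=1/2+2\pi R/L$ and $s=\sigma+it_J$. Selberg's formula
\cite[Theorem 14.20]{Ti} gives
$$
\frac{\zeta'}\zeta(s)=-\sum_{n<Z^2}\frac{\Lambda_Z(n)}{n^s}
+\frac1{\log Z}\sum_\rho\frac{Z^{\rho-s}-Z^{2(\rho-s)}}{(s-\rho)^2}+O(1),
$$
where $0\leqslant\Lambda_Z\leqslant\Lambda$. Since $(\sigma-1/2)\log Z=2\pi$,
the second term has modulus at most
$$
\frac12\sum_\rho\frac{\sigma-1/2}{|s-\rho|^2}=\frac12\R\frac{\xi'}\xi(s).
$$
The proper prime powers contribute $O(L)$, and so does $g'/g$. Therefore
$$
H(w_J)\ll1+\frac{|Q(t_J)|}L,\qquad
Q(t)=\sum_{p<Z^2}\frac{\Lambda_Z(p)}{p^{\sigma+it}}.
$$
Let $\mathcal E$ be the set of $J$ with $|Q(t_J)|>L$. If $R=L$, then $Q$ is
bounded and $\mathcal E$ is empty.

Otherwise let $\ell=\lfloor R/2\rfloor$. The Dirichlet polynomial $Q^\ell$ has
length at most $T$. The sum of the squares of its coefficients is at most
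$$
\ell!\left(\sum_{p<Z^2}\frac{\log^2p}p\right)^\ell
\leqslant\left(\frac{CL^2}R\right)^\ell
$$
with $C$ absolute. The points $t_J$ are at least $1/L$ apart. By the discrete
mean value theorem \cite[Theorem 7.3]{Mo},
$$
\sum_J\left(\frac{|Q(t_J)|}L\right)^{2\ell}\ll TL\left(\frac CR\right)^\ell.
$$
The sum in the proposition is thus $\ll TLR(C/R)^\ell\ll TLe^{-R}$.
\end{proof}

We say that $x$ is \emph{near} $J$ if $|x-b_J|\leqslant2R$.

\begin{prop} Suppose that $J\notin\mathcal E$ and that the points $x$ near $J$,
listed with multiplicity, are at least $\delta$ apart. Then no critical point
has $b\in J$.
\end{prop}

\begin{proof}[Proof of Proposition 3.3] Suppose that $z'=a+ib$ is such a point.
The zeros near $J$ are simple, so \eqref{crit} and \eqref{real} hold. If $x$ is
near $J$, then $|w_J-ix|^{-1}\ll\R(w_J-ix)^{-1}$. If $x$ is not near $J$, then
$$
\frac1{z'-ix}-\frac1{w_J-ix}\ll\R\frac1{w_J-ix},\qquad
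\frac a{|z'-ix|^2}\ll a\,\R\frac1{w_J-ix}.
$$
Since $H(w_J)\ll1$, it follows from \eqref{crit} and \eqref{real} that
\begin{equation}\label{near}
\sum_{x\text{ near }J}\frac1{z'-ix}=O(1),\qquad
\sum_{x\text{ near }J}\frac a{|z'-ix|^2}=\pi+O(\varepsilon+1/L).
\end{equation}

Let $x_0$ be a point near $J$ which is closest to $b$. On each side of $b$, the
$j$-th of the other points near $J$ is at distance at least $(j-1/2)\delta$
from $b$. The second relation in \eqref{near} therefore gives
$$
\frac a{|z'-ix_0|^2}=\pi+O_\delta(\varepsilon+1/L).
$$
As $\pi/a\geqslant K^2$, we get $|z'-ix_0|^{-1}\geqslant(1-\eta/4)K$.

The other terms in the first sum of \eqref{near} have total real part $O(1)$.
Their imaginary parts have opposite signs on the two sides of $b$, and each
side contributes at most $\delta^{-1}\log R+O_\delta(1)$ in modulus. Hence
$$
(1-\eta/4)K\leqslant\delta^{-1}\log R+O_\delta(1)
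\leqslant(1-\eta/2)K+O_\delta(1).
$$
This is impossible when $\varepsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem 2] We have $n_J\ll R\,\R H(w_J)$. By
Propositions 3.1 and 3.2, the intervals in $\mathcal E$ account for
$O(TLe^{-R})$ critical points, and for none if $R=L$. In either case their
number is at most $TL\exp(-e^{(1-\eta)\delta K})$.

Every other interval accounts for $O(R)$ critical points. By Proposition 3.3 it
accounts for none, unless a gap counted by $N_\delta(T)$ is near it. Each gap
is near at most five intervals. So these intervals contribute
$O(RN_\delta(T))$, which is at most $e^{\delta K}N_\delta(T)$. Theorem 2
follows.
\end{proof}

\begin{proof}[Proof of Corollary 4] (a) Let $0<\delta<\Delta$. Then
$N_\delta(T)=0$ for large $T$. Define $\varepsilon$ by
$(1-\eta)\delta K=(1+\eta)\log L$, that is,
$$
\varepsilon=\left(\frac{1-\eta}{1+\eta}\right)^2\frac{2\pi^2\delta^2}{(\log L)^2}.
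$$
Theorem 2 gives $N'(T,\varepsilon)\leqslant TL\exp(-L^{1+\eta})<1$ for large
$T$. We now let $\eta\to0$ and $\delta\to\Delta$.

(b) Fix $0<\delta\leqslant1$ and take $\eta=1/2$. By hypothesis there is
$\varepsilon\leqslant\varepsilon_0$ with
$m'(\varepsilon)>2\pi\exp(-e^{\delta K/2})$. For this $\varepsilon$, Theorem 2
gives $N_\delta(T)\gg_\delta TL$.
\end{proof}

\section{Proof of Theorem 3}

We label the root of unity $e^{\pi ij/N}$ by the site $j\in(-N,N]$. The
occupied sites form a rotation invariant determinantal process. Its kernel is
the orthogonal projection onto $N$ consecutive Fourier modes. Each site is
occupied with probability $1/2$. For real $\varphi$, the sum of $\varphi(j)$
over the occupied sites has variance at most $\frac12\sum_j\varphi(j)^2$.

Let $R=\lceil e^{(1/2+\eta/4)K}\rceil$, and let $N$ be large in terms of $R$.
Put
$$
c(j)=\frac\pi N\cot\frac{\pi j}{2N}\qquad(j\neq0),
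$$
so that $|c(j)|\leqslant2/|j|$. Let $m$ be the number of occupied sites in
$[-R,R]$, and let $S$ be the sum of $c(j)$ over the other occupied sites. Then
$m$ has mean $R+1/2$ and variance $O(R)$, while $S$ has mean $0$ and variance
$O(1/R)$. Thus, with probability at least $1/2$,
\begin{equation}\label{typ}
R/2\leqslant m\leqslant3R/2,\qquad|S|\leqslant1.
\end{equation}

Given a configuration satisfying \eqref{typ}, we move its $m$ points in
$[-R,R]$ to the first $m$ sites of the list
$$
0,1,\dots,R,-R,-R+1,\dots.
$$
We compare the two probabilities. Distances between points in $[-R,R]$ lie
between $1/N$ and $O(R/N)$. So pairs inside this interval change the logarithm
of the probability by $O(R^2\log R)$. For $|j|\leqslant R<|k|$ we have
$$
\log\frac{|\sin(\pi(k-j)/2N)|}{|\sin(\pi k/2N)|}=-\frac j2c(k)+
\begin{cases}O(R^2/k^2),&|k|>2R,\\ O(\log R),&|k|\leqslant2R.\end{cases}
$$
The sum of this over the occupied $k$ is $-jS/2+O(R\log R)=O(R\log R)$. Hence
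the move changes the logarithm of the probability by $O(R^2\log R)$ in all.
The move is at most $2^{2R+1}$ to one.

After the move the site $0$ is occupied, and
$$
A:=\sum_{j\neq0\text{ occupied}}c(j)=2\log R+O(1)\geqslant(1+\eta/4)K.
$$
Therefore the event that $0$ is occupied and $A\geqslant(1+\eta/4)K$ has
probability at least
\begin{equation}\label{prob}
\exp\left(-O(R^2\log R)\right)\geqslant\exp\left(-e^{(1+\eta)K}\right).
\end{equation}

Suppose that this event occurs, and write $w=e^{-2\pi z/N}$. The equation
$P_N'(w)/P_N(w)=0$ becomes
$$
\frac1z+u(z):=\frac\pi N\sum_{j\text{ occupied}}\coth\frac{\pi(z+ij/2)}N=\pi.
$$
Here $u(0)=-iA$, and $u'(z)\ll1$ for $|z|\leqslant1/4$. We compare
$1+z(u(z)-\pi)$ with $1-iAz$ on $|z|=2/A$. Rouch\'e's theorem gives a solution
inside this circle, and it satisfies $|z|=A^{-1}(1+O(1/A))$. Since
$\R u(z)\ll|z|$, taking real parts gives
$$
\R z=|z|^2\big(\pi+O(1/A)\big).
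$$
It follows that, for small $\varepsilon$,
$$
N(1-|w|)\leqslant2\pi\,\R z=\frac{2\pi^2}{A^2}\big(1+O(1/A)\big)
\leqslant\varepsilon.
$$
By rotation, the same argument applies at each of the $2N$ sites. Different
sites give different zeros of $P_N'$, because $|z|<1/4$. Together with
\eqref{prob}, this proves Theorem 3.

\end{document}
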